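\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{notation}{Notation}
\newtheorem{ques}{Question}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}

\title[Besse manifolds, torsion, and space forms]{Besse manifolds, Reidemeister torsion,\\ and the spherical space form problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

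\begin{document}

\begin{abstract}
We prove that an odd-dimensional manifold with cyclic fundamental group, all of whose geodesics are closed, is simple homotopy equivalent to a linear lens space. In dimensions $5$ and $2^k-1$, no hypothesis on the group is needed: every manifold with only closed geodesics is simple homotopy equivalent to a spherical space form. We also determine which fundamental groups occur in every dimension $2n-1$ with $n=2^a3^b$. One ingredient is a sharp bound for the perimeter of a triangle in a Zoll sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A closed Riemannian manifold is \emph{Besse} if all of its geodesics are closed, and \emph{Zoll} if, in addition, they have the same least period. By the Bott--Samelson theorem \cite{Bot54,Sam63}, in the form proved by Frauenfelder--Labrousse--Schlenk \cite{FLS15}, a Besse manifold of dimension at least $2$ has finite fundamental group, and its universal cover has the integral cohomology ring of a compact rank one symmetric space. The basic open problem on the topology of Besse manifolds is whether each one is diffeomorphic to an isometric quotient of such a space. For manifolds whose geodesics are simple and of equal length, this is \cite[Question 7.72]{Bes78}; cf.\ \cite[Section 3]{COS26} for a recent discussion.

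In odd dimensions, the universal cover is a homotopy sphere, so a Besse manifold is a \emph{topological space form}. These are far more numerous than the linear ones. Already for the group of order $5$ there are infinitely many simple homotopy types \cite{Mil66}. Moreover, Petrie \cite{Pet71} and Madsen--Thomas--Wall \cite{MTW76} constructed free actions on spheres by groups with no free linear action, the smallest being the non-abelian group of order $21$ acting on $S^5$.

Two theorems are known to bear on which of these manifolds are Besse. Radeschi--Wilking \cite{RW17} proved that a Besse metric on a topological sphere of dimension at least $4$ is Zoll. Lin--Schmidt \cite{LS17} deduced that a Besse real projective space of such a dimension has constant curvature, which disposes of fundamental groups of even order. For groups of odd order, we know of no earlier restriction. The present article obtains restrictions on both the simple homotopy type and the fundamental group, and shows that they are complete in infinitely many dimensions.

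\subsection{Main results}
In dimension $3$, every topological space form is linear by geometrization, so we start in dimension $5$.

\begin{assu}\label{assu:main}
We fix the following data throughout.
\begin{enumerate}
\item $X$ is a connected Besse manifold of dimension $m=2n-1\geq5$.
\item $Q$ is its universal cover and $\Gamma$ is the deck group. By \cite{FLS15}, $\Gamma$ is finite and $Q$ is a homotopy sphere.
\item The metric is scaled so that every unit speed geodesic of $Q$ has least period $1$. This is possible by \cite{RW17}.
\end{enumerate}
\end{assu}

The geodesic flow $\phi$ is a free action of $\bbT=\bbR/\bbZ$ on the unit tangent bundle $U$ of $Q$. The quotient $B=U/\bbT$ is a closed symplectic manifold on which $\Gamma$ acts by symplectomorphisms. Given a non-trivial cyclic subgroup $C\subset\Gamma$ and a homomorphism $\xi:C\to\bbT$, put
\begin{equation}
U(C,\xi)=\{v\in U: c_*v=\phi_{\xi(c)}v\text{ for all }c\in C\},\qquad B(C,\xi)=U(C,\xi)/\bbT.
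\end{equation}
The $B(C,\xi)$ are closed symplectic submanifolds whose disjoint union is the fixed set $B^C$. We write
\begin{equation}
e(C,\xi)=\chi\big(B(C,\xi)\big)
\end{equation}
for the Euler characteristic. Since $C$ acts freely, $B(C,\xi)$ is empty unless $\xi$ is injective. The map $v\mapsto-v$ shows that $e(C,\xi)=e(C,-\xi)$.

\begin{notation}
We adopt the following conventions.
\begin{itemize}
\item $r=m-1$, and $d(\cdot,\cdot)$ is the distance in $Q$.
\item $\bbC_\xi$ is the complex line on which $c$ acts by $\exp(2\pi i\xi(c))$.
\item $\bbS(V)$ is the unit sphere of an orthogonal representation $V$. A \emph{spherical space form} is the quotient of such a sphere by a finite group acting freely and linearly.
\item A \emph{lens space} always means a linear one.
\end{itemize}
\end{notation}

Our first theorem determines the simple homotopy type of every covering of $X$ with cyclic fundamental group of odd order.

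\begin{thm}\label{thm:cyclic}
Let $C\subset\Gamma$ be a non-trivial cyclic subgroup of odd order. The integers $e(C,\xi)$ are non-negative and add up to $2n$. Let $V_C$ be the real representation of $C$ with
\begin{equation}
V_C\otimes_\bbR\bbC\cong\bigoplus_\xi\bbC_\xi^{\oplus e(C,\xi)}.
\end{equation}
Then there is a simple homotopy equivalence $Q/C\to\bbS(V_C)/C$ inducing the identity of $C$.
\end{thm}

For a general group, the only remaining issue is whether these representations fit together.

\begin{thm}\label{thm:criterion}
Suppose $\Gamma$ has odd order. Then $X$ is simple homotopy equivalent to a spherical space form if and only if there is a $2n$-dimensional real representation $V$ of $\Gamma$ with $V|_C\cong V_C$ for all non-trivial cyclic $C\subset\Gamma$.
\end{thm}

Our restriction on the group is the following.

\begin{thm}\label{thm:three}
If $g,h\in\Gamma$ and each of $g$, $h$, $gh$ has order $3$, then $g=h$. In particular, $\Gamma$ has no non-abelian subgroup of order $3q$ with $q>3$ prime.
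\end{thm}

It comes from a metric statement. For manifolds of sectional curvature at least $4\pi^2$, the inequality below is a theorem of Toponogov; here there is no hypothesis on curvature.

\begin{thm}\label{thm:perimeter}
Any three distinct points $x,y,z\in Q$ satisfy
\begin{equation}
d(x,y)+d(y,z)+d(z,x)\leq1.
\end{equation}
If equality holds, then some unit speed geodesic $\sigma$ satisfies
\begin{equation}
\sigma(0)=x,\qquad\sigma\big(d(x,y)\big)=y,\qquad\sigma\big(d(x,y)+d(y,z)\big)=z.
\end{equation}
\end{thm}

\subsection{Preview of applications}
Section \ref{sec:applications} draws the following conclusions. Since spherical space forms are Besse, the first three are classifications.
\begin{itemize}
\item If $\Gamma$ is cyclic, then $X$ is simple homotopy equivalent to a lens space, cf.\ Proposition \ref{prop:warmup}.
\item If $m=5$ or $m=2^k-1$, then $X$ is simple homotopy equivalent to a spherical space form, cf.\ Propositions \ref{prop:warmup} and \ref{prop:five}.
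\item If $n=2^a3^b$, then $\Gamma$ is the fundamental group of an $m$-dimensional spherical space form, cf.\ Proposition \ref{prop:groups}. In particular, Petrie's $5$-manifolds with fundamental group of order $21$ carry no Besse metric.
\item For given $\Gamma$ and $m$, only finitely many simple homotopy types occur, cf.\ Proposition \ref{prop:finite}.
\end{itemize}

\subsection{Questions left open}
These results fall short of a classification up to homeomorphism or diffeomorphism. A fake lens space of odd order is determined up to homeomorphism by its torsion and its $\rho$-invariant \cite[Section 14E]{Wal99}, and we compute only the torsion.

\begin{ques}
Do $Q/C$ and $\bbS(V_C)/C$ have the same $\rho$-invariant?
\end{ques}

Also, the proof of Theorem \ref{thm:three} is specific to the prime $3$. The first case it leaves out is the following.

\begin{ques}
Is the non-abelian group of order $55$ the fundamental group of a Besse $9$-manifold?
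\end{ques}

\section{Recollections on space forms, after Milnor and Wall}
This section lists the classical facts that we use.

\subsection{Reidemeister torsion}
Let $W$ be a compact manifold, possibly with boundary, and let $\rho$ be a unitary local system of rank one with $H_*(W;\rho)=0$. We denote by $\tau(W;\rho)\in\bbR_{>0}$ the \emph{absolute value} of the Reidemeister torsion. It is normalized so that a circle with holonomy $\eta\neq1$ has $\tau=|\eta-1|$. Multiplicativity of torsion for filtered complexes gives the following three rules, cf.\ \cite{Mil66,Fre92}.
\begin{enumerate}
\item[(T1)] Let $\pi:W'\to W$ be a smooth bundle with compact fiber $P$, such that $\pi_1W$ acts trivially on $H_*(P;\bbZ)$. If $H_*(W;\rho)=0$, then $\tau(W';\pi^*\rho)=\tau(W;\rho)^{\chi(P)}$.
\item[(T2)] Let $W'\to W$ be a principal circle bundle, and let $\rho$ be a local system on $W'$ with holonomy $\eta\neq1$ around the fibers. Then $\rho$ is acyclic and $\tau(W';\rho)=|\eta-1|^{\chi(W)}$.
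\item[(T3)] Suppose $W$ has a Morse--Bott function whose boundary is a regular maximal level. Let $K_j$ be the critical components and $o_j$ the orientation systems of their negative bundles. If each $\rho\otimes o_j$ is acyclic, then
\begin{equation}
\tau(W;\rho)=\prod_j\tau(K_j;\rho\otimes o_j)^{(-1)^{\ind K_j}}.
\end{equation}
\end{enumerate}

\subsection{Fake lens spaces}
Let $C=\langle g\rangle$ have odd order $N\geq3$ and act freely on $Y$. For an $N$-th root of unity $\zeta\neq1$, let $\tau_\zeta(Y)$ be the torsion of $Y/C$ for the character $g\mapsto\zeta$. If $g$ acts on $V=\bbC^n$ with eigenvalues $\exp(2\pi ia_j/N)$, then
\begin{equation}\label{eq:linear}
\tau_\zeta\big(\bbS(V)\big)=\prod_{j=1}^n|\zeta^{\bar a_j}-1|,\qquad a_j\bar a_j\equiv1\bmod N.
\end{equation}
Set $R=\bbZ[C]/(1+g+\dots+g^{N-1})$. Below, equivalences are required to induce the identity of $C$.
\begin{enumerate}
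\item[(L1)] A smooth free action of $C$ on a homotopy $(2n-1)$-sphere $Y$ has an invariant $\omega_Y\in R^\times/{\pm C}$ with $\tau_\zeta(Y)=|\omega_Y(\zeta)|\,|\zeta-1|^n$. Two quotients are simple homotopy equivalent if and only if their invariants agree \cite[Section 14E]{Wal99}.
\item[(L2)] (Franz, de Rham.) If two lens spaces $\bbS(V)/C$ and $\bbS(V')/C$ are simple homotopy equivalent, then $V\cong V'$ as real representations \cite[Section 12]{Mil66}.
\end{enumerate}
The next lemma shows that nothing is lost by taking absolute values.

\begin{lem}\label{lem:units}
If $\omega\in R$ satisfies $|\omega(\zeta)|=1$ for all $\zeta\neq1$, then $\omega\in\pm C$. Likewise, an element of $\bbZ[C]$ with absolute value $1$ at every character lies in $\pm C$.
\end{lem}

\begin{proof}
Lift $\omega$ to $\sum\omega_jg^j\in\bbZ[C]$ so that $\epsilon=|\sum\omega_j|<N/2$. Parseval's identity gives
\begin{equation}
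N-1+\epsilon^2=N\sum\omega_j^2\geq N\epsilon,
\end{equation}
that is, $(\epsilon-1)(\epsilon-N+1)\geq0$. Hence $\epsilon\leq1$. Since $N$ divides $N-1+\epsilon^2$, we get $\epsilon=1$ and $\sum\omega_j^2=1$. The second assertion is Parseval's identity with $\epsilon=1$.
\end{proof}

\subsection{Groups of odd order}
Let $G$ be a group of odd order acting freely on a homotopy $(2n-1)$-sphere.
\begin{enumerate}
\item[(G1)] The Sylow subgroups of $G$ are cyclic, and $G\cong\bbZ/k\rtimes\bbZ/l$ with $k$ and $l$ coprime. The order $\delta$ of the image of $\bbZ/l$ in $\Aut(\bbZ/k)$ divides $n$, because $2\delta$ is the cohomological period of $G$, cf.\ \cite{Swa60} and \cite[Chapter 5]{Wol11}.
\item[(G2)] $G$ acts freely and linearly on some sphere if and only if every subgroup of prime order in $\bbZ/l$ acts trivially on $\bbZ/k$. In that case it does so on $S^{2\delta-1}$, hence on $S^{2n-1}$ \cite[Chapter 5]{Wol11}.
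\item[(G3)] The restriction map $\Wh(G)\to\prod_C\Wh(C)$, taken over the cyclic subgroups, is injective, and $\Wh(C)=\bbZ[C]^\times/{\pm C}$. Indeed, the kernel is torsion by Artin induction, the torsion subgroup of $\Wh(G)$ is $SK_1(\bbZ[G])$, and this group vanishes when the Sylow subgroups are cyclic \cite{Oli88}.
\end{enumerate}

\section{Paths and triangles in a Zoll sphere}
In this section, we describe the spaces of paths of bounded length and then prove Theorems \ref{thm:perimeter} and \ref{thm:three}.

\subsection{Cutting at integer lengths}
Let $\Omega(x,y)$ be the Hilbert manifold of $H^1$ paths $[0,1]\to Q$ from $x$ to $y$. We use the energy $E(\gamma)=\int_0^1|\dot\gamma|^2$ and write
\begin{equation}
\Omega^{\leq t}(x,y)=\{\gamma:E(\gamma)\leq t^2\},
\end{equation}
so that a geodesic of length $t$ appears at level $t$. The homology of $\Omega(x,y)$ is $\bbZ$ in the degrees $0,r,2r,\ldots$ and zero otherwise. Since the Pontryagin ring of $\Omega S^m$ is polynomial, concatenation induces an isomorphism
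\begin{equation}\label{eq:pontryagin}
H_r\big(\Omega(x,y)\big)\otimes H_r\big(\Omega(y,z)\big)\xrightarrow{\ \sim\ }H_{2r}\big(\Omega(x,z)\big).
\end{equation}

The following lemma goes back to Bott \cite{Bot54}. We give a proof because our geodesics are not assumed to be simple.

\begin{lem}\label{lem:index}
Let $K\geq1$ be an integer. A geodesic segment of length less than $K$ has index at most $(2K-1)r$. One of length greater than $K$ has index at least $2Kr$.
\end{lem}

\begin{proof}
Normal Jacobi fields are $1$-periodic. Hence each positive integer is a conjugate time of multiplicity $r$, and each interval $(j,j+1)$ contains the same number $\lambda$ of conjugate times, counted with multiplicity. The index form on $[0,1]$ has constant nullity, so $\lambda$ does not depend on the geodesic. By the Morse index theorem, it suffices to show that $\lambda=r$.

Take distinct points $x,y$ which are not conjugate along any geodesic. Then $\Omega(x,y)$ has no cells of dimension strictly between $\lambda$ and $\lambda+r$, so $r$ divides $\lambda$.

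A minimizing geodesic from $x$ to $y$ extends to a closed one, and so there are at least two geodesics from $x$ to $y$ of length less than $1$. If $\lambda=0$, then $\Omega(x,y)$ has at least two $0$-cells and no $1$-cells. This is impossible, as it is connected.

Finally, the energy on the free loop space $\calL Q$ is Morse--Bott, and its non-constant critical manifolds have index at least $\lambda$. Since $H_r(\calL Q)\neq0$ and $H_r(Q)=0$, we must have $\lambda\leq r$.
\end{proof}

Given $K$, choose an integer $M$ such that $K/\sqrt M$ is less than the injectivity radius. Consider the space of broken geodesics
\begin{equation}
Y_K=\Big\{(x_0,\ldots,x_M)\in Q^{M+1}:x_0\neq x_M,\ M\sum_{i=1}^Md(x_{i-1},x_i)^2\leq K^2\Big\}.
\end{equation}
The part of $Y_K$ with endpoints $(x,y)$ is a deformation retract of $\Omega^{\leq K}(x,y)$. The deformation is continuous in the endpoints and commutes with isometries, cf.\ \cite[Section 16]{Mil63}.

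\begin{lem}\label{lem:bundle}
The endpoint map $Y_K\to\{(x,y):x\neq y\}$ is a smooth fiber bundle with compact fibers. For $x\neq y$, the map
\begin{equation}
H_i\big(\Omega^{\leq K}(x,y)\big)\to H_i\big(\Omega(x,y)\big)
\end{equation}
is an isomorphism for $i\leq(2K-1)r$, and its source vanishes for larger $i$.
\end{lem}

\begin{proof}
No geodesic of integer length joins two distinct points. Hence $K^2$ is a regular value of the energy on every fiber. The endpoint map is therefore a proper submersion on $Y_K$ and on its boundary, and Ehresmann's theorem applies.

The homological statement can now be checked at a single pair $(x,y)$, which we take to be non-conjugate. By Lemma \ref{lem:index}, the sublevel set has cells of dimension at most $(2K-1)r$. All remaining cells have dimension at least $2Kr\geq(2K-1)r+2$.
\end{proof}

\subsection{The perimeter bound}
We now use the fact that minimax levels are subadditive under concatenation, cf.\ Goresky--Hingston \cite{GH09}.

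\begin{proof}[Proof of Theorem \ref{thm:perimeter}]
If $t$ is the length of a geodesic from $x$ to $y$, then so is $|1-t|$. Hence $\Omega(x,y)$ has no critical level strictly between $1-d(x,y)$ and $1+d(x,y)$. Together with Lemma \ref{lem:bundle} for $K=1$, this gives two facts about any pair of distinct points:
\begin{enumerate}
\item the generator of $H_r(\Omega(x,y))$ is carried by $\Omega^{\leq t}(x,y)$ whenever $t>1-d(x,y)$;
\item the generator of $H_{2r}(\Omega(x,y))$ is not carried by $\Omega^{\leq t}(x,y)$ when $t<1+d(x,y)$.
\end{enumerate}

Put $a=1-d(x,y)$, $b=1-d(y,z)$, and $s=a/(a+b)$. We concatenate $\alpha\in\Omega(x,y)$ and $\beta\in\Omega(y,z)$ by running them on $[0,s]$ and $[s,1]$. The result has energy
\begin{equation}
\frac{E(\alpha)}{s}+\frac{E(\beta)}{1-s},\qquad\text{where}\quad\frac{a^2}{s}+\frac{b^2}{1-s}=(a+b)^2.
\end{equation}
By (1) and \eqref{eq:pontryagin}, for every $\epsilon>0$ the generator of $H_{2r}(\Omega(x,z))$ is carried by
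\begin{equation}
\Omega^{\leq a+b+\epsilon}(x,z)\cap\mathcal A,\qquad\mathcal A=\{\gamma:\gamma(s)=y\}.
\end{equation}
Now (2) gives $a+b\geq1+d(x,z)$, which is the asserted inequality.

Suppose equality holds and that $\mathcal A$ contains no critical point at level $a+b$. The complement of $\mathcal A$ is then an open neighborhood of the critical set at that level. The energy satisfies the Palais--Smale condition. So, for small $\epsilon$, the deformation lemma moves $\Omega^{\leq a+b+\epsilon}(x,z)\cap\mathcal A$ into $\Omega^{\leq a+b-\epsilon}(x,z)$. This contradicts (2).

Therefore some unit speed geodesic $\gamma$ has $\gamma(0)=x$, $\gamma(a)=y$, and $\gamma(a+b)=z$. As $\gamma$ is $1$-periodic, $\sigma(t)=\gamma(-t)$ has the required properties.
\end{proof}

\subsection{Deck transformations of order two and three}
\begin{lem}\label{lem:axis}
Let $g\in\Gamma$ have order $N>1$. Then $d(x,gx)\geq1/N$ for all $x$. If a unit speed geodesic $\sigma$ satisfies $\sigma(1/N)=g\sigma(0)$, then $\sigma(t+1/N)=g\sigma(t)$ for all $t$.
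\end{lem}

\begin{proof}
Let $\theta>0$ be the minimum of $d(x,gx)$. By the first variation formula, any unit speed geodesic with $\sigma(\theta)=g\sigma(0)$ satisfies $\dot\sigma(\theta)=g_*\dot\sigma(0)$. Thus $\sigma(t+\theta)=g\sigma(t)$, and $N\theta$ is a period of $\sigma$. So $N\theta$ is a positive integer, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Fix $x\in Q$. The points $x$, $gx$, $ghx$ are distinct, and their mutual distances are $d(x,gx)$, $d(x,hx)$, and $d(x,ghx)$. By Lemma \ref{lem:axis}, each is at least $1/3$. So equality holds in Theorem \ref{thm:perimeter}, and there is a unit speed geodesic with
\begin{equation}
\sigma(0)=x,\qquad\sigma(1/3)=gx,\qquad\sigma(2/3)=ghx.
\end{equation}
Lemma \ref{lem:axis} also gives $\sigma(2/3)=g^2x$. The action is free, so $g=h$.

In a non-abelian group of order $3q$, every element outside the normal subgroup of order $q$ has order $3$. Two distinct elements of the same non-trivial coset would contradict what we have just proved.
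\end{proof}

The same reasoning recovers the known case of even order.

\begin{prop}[Lin--Schmidt \cite{LS17}]\label{prop:even}
If $\Gamma$ has even order, then $X$ is isometric to a spherical space form, up to scale.
\end{prop}

\begin{proof}
Let $g$ be an involution. Then $d(x,gx)\geq1/2$, so Theorem \ref{thm:perimeter} and the triangle inequality give $d(x,y)+d(y,gx)=d(x,gx)=1/2$ for all $x$ and $y$. Hence every geodesic from $x$ minimizes until it reaches $gx$. This says that $Q$ is a wiedersehen manifold, and these are round by Berger, Kazdan, and Yang \cite[Appendices D and E]{Bes78}, \cite{Yan80}.
\end{proof}

\section{Twisted loop spaces and torsion}
\subsection{Plan of the proof}
This section proves Theorems \ref{thm:cyclic} and \ref{thm:criterion}. Fix $C=\langle g\rangle\subset\Gamma$ of odd order $N\geq3$. We study the space of all paths of energy at most $1$ which join some point $x$ to $gx$, and compute its torsion in two ways. It is a bundle over $Q$ with fiber of Euler characteristic $2$. It also has a Morse--Bott decomposition with critical manifolds $U(C,\xi)$. Comparing the two gives a formula for $\tau_\zeta(Q)$ with exponents $e(C,\xi)$, in the spirit of Fried's formulas for torsion in terms of closed orbits \cite{Fri87}.

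Such a formula is the torsion of a lens space only when the exponents are non-negative. For $N$ a prime power, Smith theory on $B$ would give this, but it does not for general $N$. Instead, we iterate a large prime number of times. This spreads the critical levels so far apart that integers separate them, and Lemma \ref{lem:bundle} becomes available. The use of large prime iterates to exclude cohomology of the wrong parity is an idea of Radeschi--Wilking \cite{RW17}.

\subsection{Critical manifolds}
Following Grove \cite{Gro73}, consider
\begin{equation}
\Lambda_g=\{\gamma\in H^1_{\mathrm{loc}}(\bbR,Q):\gamma(t+1)=g\gamma(t)\},
\end{equation}
with the energy taken over $[0,1]$ and sublevel sets $\Lambda_g^{\leq t}=\{E\leq t^2\}$. This space is a finite covering of a component of $\calL(Q/C)$. The circle $T=\bbR/N\bbZ$ acts on it by translation, and $1\in T$ acts as $g$. We write $T_l\subset T$ for the subgroup of order $l$.

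\begin{lem}\label{lem:iterate}
Let $l$ be coprime to $N$. The map $\gamma\mapsto\gamma(l\,\cdot)$ identifies $\Lambda_g^{\leq t}$ with the $T_l$-fixed set of $\Lambda_{g^l}^{\leq lt}$. Translation by $s$ on the target corresponds to translation by $ls$ on the source.
\end{lem}

\begin{proof}
Only surjectivity needs an argument. If $\gamma(l\,\cdot)$ lies in the fixed set, then $\gamma(t+N)=\gamma(t)$ and $\gamma(t+l)=g^l\gamma(t)$. Writing $1$ as an integer combination of $l$ and $N$ gives $\gamma(t+1)=g\gamma(t)$.
\end{proof}

The critical points in $\Lambda_g$ are geodesics of speed $a/N$, where $a>0$ is coprime to $N$. The critical set at this level is
\begin{equation}
U_a=U(C,\xi_a),\qquad\xi_a(g)=a/N.
\end{equation}
We abbreviate $B_a=B(C,\xi_a)$ and $e_a=e(C,\xi_a)$. The set $U_a$ is the fixed set of the diffeomorphism $\phi_{-a/N}\circ g_*$, which has finite order. The kernel of the Hessian is the fixed space of its differential. Hence the energy is Morse--Bott.

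The circle $T$ acts on $U_a$ with stabilizer $T_a$ and quotient $B_a$. By equivariant Morse theory \cite{Kli78}, each sublevel set is built, up to $T$-homotopy, from the negative disk bundles over finitely many $U_a$. In particular, pairs of regular sublevel sets have the $T$-homotopy type of finite $T$-CW pairs with finite stabilizers.

We need Wilking's index parity theorem \cite{Wil01}: \emph{in an oriented Besse manifold of odd dimension, every closed geodesic has even index in the free loop space.}

\begin{lem}\label{lem:parity}
Over each component of $U_a$, the negative bundle $\nu$ has even rank. Its orientation system is $T$-equivariantly pulled back from a local system $o$ on $B_a$.
\end{lem}

\begin{proof}
Let $l$ divide $a$, and choose the generator $g'\in C$ with $(g')^l=g$. By Lemma \ref{lem:iterate}, the fixed space $\nu^{T_l}$ is the negative space of a critical point in $\Lambda_{g'}$. Its dimension is therefore the index of a closed geodesic in the oriented Besse manifold $Q/C$, and so is even. The case $l=1$ is the first assertion.

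For the second, we must show that a generator of $T_a$ preserves the orientation of $\nu$. Its $(-1)$-eigenspace is zero if $a$ is odd. If $a$ is even, that eigenspace has dimension $\dim\nu^{T_{a/2}}-\dim\nu^{T_a}$, which is even.
\end{proof}

Suppose $a/N$ is the only critical level in $[t',t]$ and lies in its interior. For any coefficient ring in which $a$ is invertible, the Thom isomorphism gives
\begin{equation}\label{eq:thom}
H^*_T(\Lambda_g^{\leq t},\Lambda_g^{\leq t'})\cong\bigoplus_{F\in\pi_0B_a}H^{*-\ind F}(F;o).
\end{equation}
By Lemma \ref{lem:parity}, the Euler characteristic of the right side is $e_a$.

\subsection{Equivariant cohomology at integer levels}
For an integer $K\geq1$, put $Z_K=\Lambda_g^{\leq K}$. Let $Y_K(g)\to Q$ be the pullback of the bundle $Y_K$ along $x\mapsto(x,gx)$. It is a $C$-equivariant deformation retract of $Z_K$.

\begin{prop}\label{prop:integer}
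We have $\dim H^*_T(Z_K;\bbQ)=2nK$, all in even degrees. Moreover, for integers $1\leq K'<K$,
\begin{equation}
H_T^{\mathrm{odd}}(Z_K,Z_{K'};\bbZ)=0.
\end{equation}
\end{prop}

\begin{proof}
A degree one map $Q/C\to S^m$ induces a map $\Lambda_g\to\calL S^m$, which is equivariant along the covering $T\to\bbT$. Comparing the evaluation fibrations shows that it is a rational equivalence. Since $m$ is odd,
\begin{equation}
H^*(\Lambda_g;\bbQ)=\bbQ[w]\otimes\Lambda(y),\qquad|w|=r,\quad|y|=m.
\end{equation}
By \cite{VB85}, the Borel construction has the model $\bbQ[u,w]\otimes\Lambda(y)$ with $|u|=2$ and $dy=uw$, after rescaling $w$.

First, we compute ordinary cohomology. The integral Serre spectral sequence of $\Lambda_g\to Q$ has a torsion-free $E_2$-page and degenerates rationally, so it degenerates. By Lemma \ref{lem:bundle}, its $E_2$-page surjects onto that of $Y_K(g)\to Q$, which is also torsion-free. Hence $H^*(Z_K;\bbZ)$ is a torsion-free quotient of $H^*(\Lambda_g;\bbZ)$. Rationally, it has the basis
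\begin{equation}
w^j,\quad yw^j,\qquad0\leq j<2K.
\end{equation}
It follows that $H^*(Z_K,Z_{K'};\bbZ)$ injects into $H^*(Z_K;\bbZ)$, and so is torsion-free.

Second, consider the rational Serre spectral sequence of the Borel construction of $Z_K$. Monomials in $u$ and $w$ are permanent cycles, and $d_2(yw^j)=uw^{j+1}$. Thus
\begin{equation}
E_3=\bbQ[u]\oplus\langle w,\ldots,w^{2K-1}\rangle\oplus\bbQ[u]\cdot yw^{2K-1}.
\end{equation}
The stabilizers are finite, so $H_T^*(Z_K;\bbQ)$ is finite-dimensional. The class $yw^{2K-1}$, of degree $2Kr+1$, must therefore support a non-zero differential. The only available target is $u^{Kr+1}$. What survives is spanned by $1,u,\ldots,u^{Kr}$ and $w,\ldots,w^{2K-1}$. It lies in even degrees and has dimension $K(r+2)=2nK$.

In particular, $H_T^*(Z_K;\bbQ)\to H_T^*(Z_{K'};\bbQ)$ is surjective, and $H_T^{\mathrm{odd}}(Z_K,Z_{K'};\bbQ)=0$.

Third, consider the integral spectral sequence of the pair. It starts from the torsion-free group $H^*(Z_K,Z_{K'};\bbZ)[u]$. By the rational vanishing just proved and the Gysin sequence, all differentials leaving even total degree vanish rationally.

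Suppose that the odd part of some page is torsion-free. The differential into it is rationally zero, hence zero. So the odd part of the next page is a subgroup of it. By induction, the odd part of $E_\infty$ is torsion-free. It has rank zero, so it vanishes.
\end{proof}

\subsection{Positivity of the exponents}
\begin{prop}\label{prop:positive}
We have $e_a\geq0$ for $0<a<N$, and $\sum_{0<a<N}e_a=2n$.
\end{prop}

\begin{proof}
By \eqref{eq:thom}, the sum is the Euler characteristic of $H_T^*(Z_1;\bbQ)$. This is $2n$ by Proposition \ref{prop:integer}.

Fix $a$ and a prime $p>N$. There are positive integers $K'$ and $K$ with
\begin{equation}
\frac{a-1}{N}<\frac{K'}{p}<\frac aN<\frac Kp<\frac{a+1}{N}.
\end{equation}
Let $\mathcal P$ denote the pair $(\Lambda_g^{\leq K/p},\Lambda_g^{\leq K'/p})$, and put $A=H_T^*(\mathcal P;\bbZ_{(p)})$. By \eqref{eq:thom}, $A$ is a finitely generated $\bbZ_{(p)}$-module with Euler characteristic $e_a$. In particular, $u$ acts nilpotently on it. We will show that $A^{\mathrm{odd}}=0$.

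Let $\mathcal P^{(p)}$ be the same pair, with $s\in T$ now acting as translation by $ps$. By Lemma \ref{lem:iterate}, it is the $T_p$-fixed part of $(\Lambda_{g^p}^{\leq K},\Lambda_{g^p}^{\leq K'})$. The cells outside this fixed part have finite stabilizers of order prime to $p$. Restriction to the fixed part is therefore an isomorphism on $H_T^i(\,\cdot\,;\bbZ_{(p)})$ for large $i$. Applying Proposition \ref{prop:integer} to the generator $g^p$ of $C$, we obtain
\begin{equation}\label{eq:vanish}
H_T^i(\mathcal P^{(p)};\bbZ_{(p)})=0\qquad\text{for large odd }i.
\end{equation}

Let $T\times T$ act on $\mathcal P$ through its first factor. The subgroup $\{(ps,s)\}$ is the kernel of the character $(s_1,s_2)\mapsto ps_2-s_1$. Hence the Borel construction of $\mathcal P^{(p)}$ is a circle bundle over $\mathcal P_{hT}\times BT$. Its Euler class is $pu'-u$, where $u'$ generates $H^2$ of the second factor. The Gysin sequence contains
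\begin{equation}
\big(A[u']\big)^{i-2}\xrightarrow{\ pu'-u\ }\big(A[u']\big)^i\longrightarrow H_T^i(\mathcal P^{(p)};\bbZ_{(p)}).
\end{equation}
For large odd $i$, setting $u'=1$ identifies each of the first two groups with $A^{\mathrm{odd}}$. By \eqref{eq:vanish}, the map $p-u$ is surjective on $A^{\mathrm{odd}}$. Thus the nilpotent operator $u$ is surjective on $A^{\mathrm{odd}}/p$, and this quotient must be zero. Nakayama's lemma gives $A^{\mathrm{odd}}=0$.
\end{proof}

\subsection{Conclusion for cyclic groups}
\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
The assertions about $e(C,\xi)$ are Proposition \ref{prop:positive}. Since $e_a=e_{N-a}$, the representation $V_C$ is the real representation underlying
\begin{equation}
\bigoplus_{0<a<N/2}\bbC_{\xi_a}^{\oplus e_a}.
\end{equation}
Here and below, $a$ runs over integers coprime to $N$. Fix an $N$-th root of unity $\zeta\neq1$, and consider the compact manifold $Y_1(g)/C$.

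On the one hand, it is a bundle over $Q/C$. By Lemma \ref{lem:bundle}, its fiber has the homology of the even-dimensional sphere $S^r$. The group $C$ has odd order, so it acts trivially on this homology. By (T1),
\begin{equation}\label{eq:first}
\tau_\zeta\big(Y_1(g)\big)=\tau_\zeta(Q)^2.
\end{equation}

On the other hand, the energy is Morse--Bott on $Y_1(g)$. It has the same critical manifolds as on $Z_1$, and $C$-equivariantly isomorphic negative bundles. The map $U_a/C\to B_a$ is a principal circle bundle. As $g^{\bar a}$ acts on $U_a$ by $\phi_{1/N}$, its fiber represents $g^{\bar a}\in C$. By Lemma \ref{lem:parity}, all indices are even and the orientation systems are trivial along these fibers. By (T2) and (T3),
\begin{equation}\label{eq:second}
\tau_\zeta\big(Y_1(g)\big)=\prod_{0<a<N}|\zeta^{\bar a}-1|^{e_a}=\Big(\prod_{0<a<N/2}|\zeta^{\bar a}-1|^{e_a}\Big)^2.
\end{equation}

Comparing \eqref{eq:first} and \eqref{eq:second} with \eqref{eq:linear} gives $\tau_\zeta(Q)=\tau_\zeta(\bbS(V_C))$ for all $\zeta\neq1$. By Lemma \ref{lem:units}, the invariants $\omega_Q$ and $\omega_{\bbS(V_C)}$ agree. The theorem follows from (L1).
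\end{proof}

Simple homotopy equivalences lift to finite coverings. Hence (L2) gives
\begin{equation}\label{eq:restrict}
V_C|_{C'}\cong V_{C'}\qquad\text{for }1\neq C'\subset C.
\end{equation}

\subsection{Conclusion for general groups}
\begin{lem}\label{lem:simple}
Let a group $G$ of odd order act smoothly and freely on homotopy $m$-spheres $Y$ and $Y'$. Suppose their torsions $\tau_\zeta$ agree for every non-trivial cyclic subgroup and every $\zeta\neq1$. Then each equivariant homotopy equivalence $Y\to Y'$ induces a simple homotopy equivalence of the quotients.
\end{lem}

\begin{proof}
Restrict the Whitehead torsion to a cyclic subgroup $C$. It is represented by a unit of $\bbZ[C]$. The absolute value of this unit at a non-trivial character is a ratio of torsions, hence $1$. At the trivial character it is $1$ as well. By Lemma \ref{lem:units}, the restriction vanishes. Now apply (G3).
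\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose $X$ is simple homotopy equivalent to $\bbS(V)/\Gamma$, where the fundamental groups are identified by the equivalence. Passing to coverings, Theorem \ref{thm:cyclic} and (L2) give $V|_C\cong V_C$.

Conversely, suppose $V$ is given. Then $\Gamma$ acts freely on $\bbS(V)$. By obstruction theory, there is a $\Gamma$-map $f:Q\to\bbS(V)$. Moreover, for each subgroup $H$, the degrees of $H$-maps fill exactly one residue class modulo $|H|$. Thus Theorem \ref{thm:cyclic} gives
\begin{equation}
\deg f\equiv\epsilon_C\bmod|C|,\qquad\epsilon_C=\pm1,
\end{equation}
for every non-trivial cyclic $C$.

In the notation of (G1) and (G2), the group $\bbZ/k$ and the subgroups of prime order in $\bbZ/l$ generate a cyclic group $C_0$. Its order is divisible by every prime factor of $|\Gamma|$. For a Sylow $p$-subgroup $P$, we get $\epsilon_P\equiv\epsilon_{C_0}\bmod p$. As $p$ is odd, $\epsilon_P=\epsilon_{C_0}$. Therefore $\deg f\equiv\pm1\bmod|\Gamma|$, and we may choose $f$ of degree $\pm1$. It is then an equivariant homotopy equivalence, and Lemma \ref{lem:simple} finishes the proof.
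\end{proof}

\section{Applications}\label{sec:applications}
By Proposition \ref{prop:even}, each statement below is immediate when $\Gamma$ has even order. In the proofs we therefore assume that its order is odd.

\subsection{First consequences}
\begin{prop}\label{prop:warmup}
If $\Gamma$ is cyclic, then $X$ is simple homotopy equivalent to a lens space. If $m=2^k-1$, then $X$ is simple homotopy equivalent to a spherical space form.
\end{prop}

\begin{proof}
The first statement is Theorem \ref{thm:cyclic}, the case $\Gamma=1$ being trivial. For the second, the integer $\delta$ of (G1) is odd and divides a power of $2$. So $\delta=1$, and $\Gamma$ is cyclic.
\end{proof}

\begin{prop}\label{prop:finite}
For given $\Gamma$ and $m$, the manifold $X$ has one of finitely many simple homotopy types.
\end{prop}

\begin{proof}
The equivariant homotopy type of $Q$ is determined by its $k$-invariant, which lies in the finite group $H^{2n}(\Gamma;\bbZ)$. There are also only finitely many families $\{V_C\}$. By Theorem \ref{thm:cyclic} and Lemma \ref{lem:simple}, these two data determine the simple homotopy type.
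\end{proof}

\begin{rem}
Here is an explicit family of manifolds, covered by the standard $S^5$, which have no Besse metric. Let $N=5$, let $\zeta=\exp(2\pi i/5)$, and let $\varphi$ be the golden ratio. By \eqref{eq:linear}, the $5$-dimensional lens spaces of order $5$ have
\begin{equation}
\tau_\zeta=|\zeta-1|^3\varphi^i,\qquad i\in\{0,1,2,3\}.
\end{equation}
The group $\Wh(\bbZ/5)$ is infinite cyclic, generated by $\omega=g+g^{-1}-1$, and $|\omega(\zeta)|=\varphi^{-2}$. An $h$-cobordism with torsion $\omega^j$ changes $i$ by $\pm4j$, cf.\ \cite[Section 12]{Mil66}. Hence the far end of a non-trivial $h$-cobordism on one of these lens spaces is never Besse.
\end{rem}

\subsection{Fundamental groups}
\begin{prop}\label{prop:groups}
If $n=2^a3^b$, then $\Gamma$ acts freely and linearly on $S^{2n-1}$.
\end{prop}

\begin{proof}
Write $\Gamma=\bbZ/k\rtimes\bbZ/l$ as in (G1). Suppose a subgroup $P\subset\bbZ/l$ of prime order acts non-trivially on $\bbZ/k$. Its order is odd and divides $\delta$, hence $n$. So it is $3$.

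The group $P$ acts non-trivially on the Sylow $q$-subgroup of $\bbZ/k$ for some prime $q>3$. An automorphism of a cyclic $q$-group which fixes the subgroup of order $q$ pointwise has $q$-power order. So $P$ acts non-trivially on that subgroup, contrary to Theorem \ref{thm:three}. Hence there is no such $P$, and (G2) applies.
\end{proof}

\subsection{Dimension five}
\begin{prop}\label{prop:five}
Every Besse $5$-manifold is simple homotopy equivalent to a spherical space form.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is not cyclic. By (G1), $\delta=3$. Thus $\Gamma$ is non-abelian and has a cyclic normal subgroup $A$ of index $3$, and its Sylow $3$-subgroups are not normal. The center $Z$ lies in $A$. By Proposition \ref{prop:groups} and (G2), it contains an element $z$ of order $3$. We will construct a representation as in Theorem \ref{thm:criterion}.

Choose $\psi:A\to\bbT$ with $e(A,\psi)>0$. It is injective, and after changing its sign we have $\psi(z)=1/3$. Inversion and conjugation by $\Gamma$ generate a subgroup of order $6$ in $\Aut(A)$. This subgroup preserves $e(A,\cdot)$ and acts freely on injective characters. The numbers $e(A,\cdot)$ are non-negative with sum $6$. So they equal $1$ on the orbit of $\psi$ and vanish elsewhere. In other words,
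\begin{equation}
V_A\cong V|_A,\qquad V=\Ind_A^\Gamma\bbC_\psi.
\end{equation}

To treat the remaining cyclic subgroups, put
\begin{equation}
\Sigma=\{v\in U:z_*v=\phi_{1/3}v\},\qquad D=\Sigma/\bbT.
\end{equation}
Since $z$ is central, $\Gamma$ acts on both spaces.

\begin{claim}
$D$ is a connected symplectic $4$-manifold with $b_2=1$, and $\Sigma$ is an integral homology sphere.
\end{claim}

\begin{proof}[Proof of claim]
The manifold $U$ has the cohomology of $S^4\times S^5$. By the Gysin sequence and Poincar\'e duality, the mod $3$ Betti numbers of $B$ are $1,0,1,0,2,0,1,0,1$. The fixed set $B^z$ consists of two copies of $D$. By the Smith inequality \cite[Chapter III]{Bre72}, the total Betti number of $D$ is at most $3$.

Apply Theorem \ref{thm:perimeter} and Lemma \ref{lem:axis} to the triple $x,zx,z^2x$. This shows that $d(x,zx)=1/3$ for all $x$, and that $\Sigma\to Q$ is surjective. So $D$ has a component of dimension at least $4$. A closed symplectic manifold of dimension $2j$ has total Betti number at least $j+1$, and the assertion about $D$ follows.

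The space $\Lambda_z^{\leq1}$ has two critical manifolds, the minimum $\Sigma$ and its reverse $-\Sigma$. Both are connected and of dimension $5$. By the proof of Proposition \ref{prop:integer}, its integral homology is $\bbZ$ in degrees $0,4,5,9$ and zero otherwise. The class in degree $9$ forces $-\Sigma$ to have index at least $4$. Hence $H_i(\Sigma)\cong H_i(\Lambda_z^{\leq1})=0$ for $i=1,2$. Poincar\'e duality gives the rest.
\end{proof}

\begin{claim}
Let $P$ be a Sylow $3$-subgroup of $\Gamma$, and let $\xi:P\to\bbT$ satisfy $\xi(z)=1/3$. Then $B(P,\xi)$ has at most one point.
\end{claim}

\begin{proof}[Proof of claim]
The set $U(P,\xi)$ is the fixed set of the action $c\mapsto\phi_{-\xi(c)}\circ c_*$ of $P$ on $\Sigma$. By Smith theory, it is empty or a mod $3$ homology sphere. In the latter case it carries a free circle action, so it is connected. Thus, if the claim fails, $B(P,\xi)$ is a symplectic surface in $D$ or is all of $D$.

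Since $b_2(D)=1$, any two closed symplectic surfaces in $D$ intersect. In either case, $B(P,\xi)$ meets each of its $\Gamma$-translates. As $P$ is not normal, some point of $B$ is fixed by two different Sylow $3$-subgroups. But the stabilizer of a point of $B$ embeds in $\bbT$, and so is cyclic. This is a contradiction.
\end{proof}

Now let $h\in\Gamma-A$. The element $h^3\in A$ commutes with $A$ and with $h$, so it is central. The group $C=\langle h,Z\rangle$ is abelian, hence cyclic. It satisfies $C\cap A=Z$ and $CA=\Gamma$. The Sylow $3$-subgroup of $A$ is central, so $C$ contains a Sylow $3$-subgroup $P$ of $\Gamma$. By \eqref{eq:restrict},
\begin{equation}
V_C|_Z\cong V_Z\cong V_A|_Z\cong\bbC_{\psi|_Z}^{\oplus3}.
\end{equation}
Hence the three extensions $\xi$ of $\psi|_Z$ to $C$ satisfy $\sum e(C,\xi)=3$. For each of them, $B(C,\xi)\subset B(P,\xi|_P)$, so $e(C,\xi)\leq1$ by the second claim. Therefore all three numbers equal $1$, and
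\begin{equation}
V_C\cong\Ind_Z^C\bbC_{\psi|_Z}\cong V|_C
\end{equation}
by Mackey's formula.

Every cyclic subgroup of $\Gamma$ lies in $A$ or in one of these groups $C$. By \eqref{eq:restrict}, the representation $V$ satisfies the hypothesis of Theorem \ref{thm:criterion}, and the proposition follows.
\end{proof}

\end{document}
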